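\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle w_{#1},w_{#2}\rangle}

\title{Recoloring locally sparse degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recoloring step changes the color of one vertex and keeps the coloring proper. With $2d+2$ colors, any two colorings of a $d$-degenerate graph on $n$ vertices are $O(dn)$ steps apart (Bousquet and Perarnau 2016). Bartier et al.\ (2023) conjectured that $d+3$ colors already give a linear bound.

We prove an asymptotic form of this conjecture for triangle-free graphs: for every $\eps>0$ and every large enough $d$, with $(1+\eps)d$ colors any two colorings are at most $(3+\eps)n$ steps apart. The number of colors is asymptotically optimal, and the number of steps does not depend on $d$. The result holds for arbitrary lists, and for every graph with a degeneracy order in which the earlier neighbors of each vertex span $o(d^2)$ edges.
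\end{abstract}

\section{Introduction}

How many colors are needed to move quickly between the colorings of a sparse graph? Throughout, $G=(V,E)$ is a graph on $n$ vertices and all colorings are proper. The \emph{$k$-recoloring graph} $R_k(G)$ has the $k$-colorings of $G$ as vertices, two of them being joined when they disagree on a single vertex. If each vertex $v$ has a finite list $L(v)$ of allowed colors, $R_L(G)$ is defined in the same way on the $L$-colorings.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. For such a graph, $R_k(G)$ is connected as soon as $k\ge d+2$~\cite{Cereceda,DFFV}, but the direct proof gives an exponential diameter. Cereceda~\cite{Cereceda} conjectured that the diameter is quadratic, and proved it for $k\ge 2d+1$. Bonamy and Bousquet~\cite{BB} obtained a quadratic bound with treewidth in place of degeneracy. They asked what can be said for degenerate graphs, possibly with more colors. Bousquet and Heinrich~\cite{BH} proved a bound $O(n^{d+1})$ for $k\ge d+2$, a polynomial bound of degree about $1/\eps$ for about $(1+\eps)d$ colors, and a quadratic bound for $k\ge \frac32(d+1)$.

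With one color more than in Cereceda's conjecture, the diameter is expected to be much smaller.

\begin{conjecture}[Bartier et al.~\cite{BBFHMP}]\label{conj:linear}
If $G$ is $d$-degenerate and $k\ge d+3$, then $R_k(G)$ has diameter $O_d(n)$.
\end{conjecture}

Bousquet and Perarnau~\cite{BP} proved the bound $(d+1)n$ for $k\ge 2d+2$. There are also linear and nearly linear bounds in terms of the maximum average degree~\cite{CWY,Feghali,ZL}. These require more colors than the maximum average degree, which can be close to $2d$ even for a bipartite $d$-degenerate graph. See~\cite{CWY,ZL} for recent accounts of both conjectures.

We lower $2d+2$ to $(1+\eps)d$ for all locally sparse graphs. Say that $G$ is \emph{$(d,\delta)$-sparse} if its vertices can be ordered so that each vertex has at most $d$ earlier neighbors, and these neighbors span at most $\delta d^2$ edges. The maximum degree is not restricted. Every triangle-free $d$-degenerate graph is $(d,0)$-sparse.

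\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $0<\eps\le1$, $\delta=\exp(-C\eps^{-7})$ and $d\ge1/\delta$. If $G$ is $(d,\delta)$-sparse and $|L(v)|\ge(1+\eps)d$ for every vertex $v$, then $R_L(G)$ has diameter at most $(3+\eps)n$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}. It has the following consequence, where $H$ can be for instance a triangle or any other cycle.

\begin{corollary}\label{cor:free}
Let $H$ be a graph that can be made bipartite by deleting one vertex. There is a constant $C_H$ such that the following holds for all large enough $d$, with $\eps=C_H(\ln d)^{-1/7}$. If $G$ is $d$-degenerate, has no subgraph isomorphic to $H$, and $k\ge(1+\eps)d$, then $R_k(G)$ has diameter at most $(3+\eps)n$. The same holds for arbitrary lists of size $k$.
\end{corollary}

\begin{proof}
Let $s=|V(H)|$. No neighborhood of $G$ contains $K_{s,s}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a graph with at most $d$ vertices and no $K_{s,s}$ has $O_s(d^{2-1/s})$ edges. So $G$ is $(d,d^{-1/(2s)})$-sparse when $d$ is large. Apply Theorem~\ref{thm:main} with $\eps=(2sC/\ln d)^{1/7}$.
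\end{proof}

The number of colors is optimal up to the factor $1+o(1)$. Indeed, $K_{d+1,d+1}$ minus a perfect matching is triangle-free and $d$-regular, and it has a $(d+1)$-coloring in which no vertex can move~\cite{BB,Cereceda}. The number of steps is optimal up to the factor $3+o(1)$, since a cyclic permutation of the colors changes every vertex.

To our knowledge, the best earlier bound for triangle-free graphs with $(1+\eps)d$ colors is the polynomial of degree about $1/\eps$ from~\cite{BH}. Its proof is an induction on the total number of colors, and we know of no earlier polynomial bound for arbitrary lists of size $(1+\eps)d$. On the other hand, Theorem~\ref{thm:main} settles neither Conjecture~\ref{conj:linear} nor Cereceda's conjecture: it needs sparse neighborhoods, a large degeneracy, and more than a constant number of spare colors.

The proof builds on two known ideas. As in~\cite{BP}, we follow the degeneracy order and choose all the future colors of a vertex once those of its earlier neighbors are known. The colors are drawn from weights that evolve as martingales and are controlled by their entropy. This is Johansson's method for coloring triangle-free graphs (see~\cite{MR}). Martinsson~\cite{Martinsson} ran such a process along a degeneracy order to bound the fractional chromatic number. The sparsity condition is a one-sided version of that of Alon, Krivelevich and Sudakov~\cite{AKS}.

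Such a process must sometimes fail, since triangle-free $d$-degenerate graphs can have chromatic number $d+1$ (see~\cite{AKS}). A failure forces extra recolorings, which can cause more failures later in the order. The new ingredient is a way to restart the process, on short periods of time, so that these cascades have small total cost.

\section{Preliminaries}

Fix an order $v_1,\dots,v_n$ showing that $G$ is $(d,\delta)$-sparse. If $uv$ is an edge and $u$ precedes $v$, then $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. Fix also two $L$-colorings $\alpha$ and $\beta$.

It is convenient to recolor in continuous time. A \emph{schedule} gives each vertex $v$ a finite set $S_v\subset\mathbb R$ of \emph{switch times} and a function $f_v:\mathbb R\setminus S_v\to L(v)$, subject to the following conditions.
\begin{itemize}
\item The sets $S_v$ are pairwise disjoint.
\item The function $f_v$ is constant on each component of $\mathbb R\setminus S_v$. It equals $\alpha(v)$ on the first component and $\beta(v)$ on the last.
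\item For every edge $uv$ and every $t\notin S_u\cup S_v$, we have $f_u(t)\ne f_v(t)$.
\end{itemize}
Reading the switch times from left to right gives the following.

\begin{remark}\label{rem:schedule}
If there is a schedule, then $\alpha$ and $\beta$ are at distance at most $\sum_v|S_v|$ in $R_L(G)$.
\end{remark}

Recoloring a vertex with many children is expensive. We account for this by an \emph{importance} $\omega(u)\ge1$, defined from the last vertex to the first by
\[
\omega(u)=1+\sum_{v\text{ child of }u}\Big(\frac1{4d}+\frac{\operatorname{tri}(u,v)}{8\delta d^2}\Big)\,\omega(v),
\]
where $\operatorname{tri}(u,v)$ is the number of parents of $v$ adjacent to $u$. The importance of an edge or of a triangle is that of its last vertex.

\begin{lemma}\label{lem:importance}
We have $\sum_v\omega(v)\le2n$. Moreover, for every vertex $u$:
\begin{enumerate}[(i)]
\item the children of $u$ have total importance at most $4d\,\omega(u)$;
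\item the edges containing $u$ have total importance at most $5d\,\omega(u)$;
\item the triangles containing $u$ have total importance at most $9\delta d^2\omega(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $v$ has at most $d$ parents $u$, and the sum of $\operatorname{tri}(u,v)$ over them is at most $2\delta d^2$. Summing the definition therefore gives $\sum_u\omega(u)\le n+\frac12\sum_v\omega(v)$.

Item (i) follows from the definition. For (ii), add the at most $d$ edges whose last vertex is $u$. For (iii), at most $\delta d^2$ triangles have $u$ as their last vertex. The others contribute $\sum_{v\text{ child of }u}\operatorname{tri}(u,v)\omega(v)\le8\delta d^2\omega(u)$.
\end{proof}

We use the following parameters, which we have not tried to optimize:
\[
K=\Big\lceil\frac{1200}{\eps^2}\Big\rceil,\qquad
\kappa=\frac{\eps^2}{4\cdot10^5},\qquad
R=\frac{4\cdot10^6K}{\eps^3\kappa},\qquad
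\lambda=\frac{\eps d}2,\qquad
\tau=\frac{2e^R}\lambda.
\]
Note that $R=O(\eps^{-7})$ and $\tau d=4e^R/\eps$. So if the constant $C$ of Theorem~\ref{thm:main} is large enough, then
\begin{equation}\label{eq:param}
\tau\le\frac1{16R}\qquad\text{and}\qquad129600\,K^2\tau^2\delta d^2\le1.
\end{equation}
In particular $\tau\le1/2$ and $1/\lambda\le1/4$.

\section{Locally sparse graphs}\label{sect:proof}

We construct a random schedule. Informally, a typical vertex $v$ leaves $\alpha(v)$ before any parent moves, takes two intermediate colors, and reaches $\beta(v)$ after all its parents have finished. This makes three steps.

Each intermediate color belongs to a \emph{cell}, which is a period of time together with weights on the colors. When many switches of the parents fall in one part of the period, that part is handed over to a smaller cell. When the weights of a cell fail, all its parts are handed over. The smaller cells are always prepared in advance, while few switches are known in their periods, so that their weights start out spread over many colors. Apart from failures and some bookkeeping, a vertex then gains two switches only after its parents have made about $K\lambda$ of them, and $K\lambda$ is much larger than $d$.

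We first define the cells and the algorithm. We then bound the number of switches in terms of the number of failures. Finally we show that failures are rare.

\subsection{Cells}

For $v=v_i$, let $s_v=-1-i$, $m_v=1/(i+1)$ and $e_v=1+i$. These $3n$ numbers are distinct. If $u$ is a parent of $v$, then $s_v<s_u<m_v<e_u<e_v$.

A \emph{cell} $x$ belongs to a vertex, its \emph{owner}, and has a closed interval $I(x)$. We write $\omega(x)$ for the importance of its owner. Each vertex $v$ starts with two \emph{root} cells, with intervals $[s_v,m_v]$ and $[m_v,e_v]$.

A cell can be \emph{split}, at most once. Its interval is then cut into one or more closed intervals with disjoint interiors. Each of them becomes the interval of a new cell with the same owner, called a \emph{piece} of the split cell. The split cell itself continues to exist. A cell that has not been split is a \emph{leaf}. The intervals of the leaves of $v$ always tile $[s_v,e_v]$.

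The \emph{domain} of a leaf is its interval. The \emph{domain} of a split cell is the union of the intervals of those of its pieces that are still leaves. Thus domains can only shrink.

\paragraph{Loads.}
The endpoints of the intervals of the cells of $v$ are the \emph{marks} of $v$. Distinct vertices will never share a mark. At some point of the algorithm, certain marks of $v$ are \emph{announced} as its switch times. Each vertex $v$ sees two kinds of mass on the real line:
\begin{itemize}
\item every announced switch time of a parent of $v$ has \emph{heavy} mass $1/\lambda$;
\item every mark of a neighbor $u$ of $v$, parent or child, has \emph{light} mass $\dfrac{\kappa\,\omega(uv)}{d\,\omega(v)}$.
\end{itemize}
The \emph{load} of a cell of $v$ is the total mass that $v$ currently sees in its interval. Its \emph{heavy load} counts the heavy mass only. The light mass serves to prevent a new cell from overlapping too many cells of the neighbors.

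By Lemma~\ref{lem:importance}(ii), each point has mass at most $1/\lambda+5\kappa\le1/2$. To split a cell, we scan its interval from left to right, and cut just before any point that would raise the load of the current piece above $1$. We always cut at a point that is not yet a mark. Every piece but the last has load more than $1/2$, which gives the following.

\begin{remark}\label{rem:split}
Splitting a cell of load $\ell$ creates at most $2\ell+1$ pieces, each of load at most $1$. If $\ell\le1$, it creates one piece and no mark.
\end{remark}

\paragraph{Weights.}
The vertices will be treated in order, and $f_u$ is known once $u$ has been treated. When a cell $x$ of $v$ is created, the following colors are \emph{blocked} for $x$:
\begin{itemize}
\item for each treated parent $u$, the values of $f_u$ on $I(x)$;
\item for each other parent $u$, the color $\alpha(u)$ if $I(x)\subseteq[s_v,m_v]$, and the color $\beta(u)$ otherwise.
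\end{itemize}
Every cell will be created with load at most $1$, and all switch times of a treated vertex will have been announced. So $I(x)$ contains at most $\lambda$ switch times of treated parents. Hence at most $d+\lambda$ colors are blocked, and at least $\lambda$ colors of $L(v)$ are not.

We give all the unblocked colors $c\in L(v)$ the same \emph{weight} $w_x(c)=r_x$, chosen so that the total weight is $2$. All other colors have weight $0$. Note that $r_x\le2/\lambda\le\tau$. We write
\[
W_x=\sum_cw_x(c),\qquad\ip xy=\sum_cw_x(c)w_y(c).
\]

A cell is \emph{alive} when it is created. It may later be \emph{killed}, and it is then \emph{dead} forever, with all weights equal to $0$. A dead leaf can still be split, and its pieces are created alive as usual. A cell whose load exceeds $2K$ when it is split is called \emph{overloaded}, and is killed at that moment if it is still alive.

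\begin{remark}\label{rem:pieces}
A split cell that is not overloaded has at most $4K+1\le5K$ pieces. In particular, the domain of an alive cell is a union of at most $5K$ closed intervals.
\end{remark}

\subsection{The recoloring algorithm}

We first create all the roots, and then split them all. By Lemma~\ref{lem:importance}(ii), loads are at most $15\kappa\le1$ during this initialization, so each root gets a single piece. We then treat $v=v_1,\dots,v_n$ in turn, as follows.

\begin{description}
\item[Step 1.] As long as a dead cell of $v$ has a piece that is a leaf, split this piece. When this is over, the split cells of $v$ with a non-empty domain are called \emph{final}.

\item[Step 2.] Let $S_v$ be the set of endpoints of the intervals of all split cells of $v$. Announce the points of $S_v$ one at a time. After each announcement, split every leaf of a child of $v$ whose heavy load is at least $K$.

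\item[Step 3.] Color the final cells of $v$ one at a time. To color $z$, draw a color $c^*$ from the distribution $p(c)=w_z(c)/W_z$. Then \emph{update} every alive cell $y$ of a child of $v$ whose domain meets that of $z$:
\begin{enumerate}[(a)]
\item set $w_y(c^*)$ to $0$, and divide $w_y(c)$ by $1-p(c)$ for every $c\ne c^*$;
\item set to $0$ every weight of $y$ that exceeds $\tau$;
\item if $W_y\notin[1,3]$, kill $y$ and call it \emph{unlucky}.
\end{enumerate}
\end{description}

The vertex $v$ counts as treated at the end of its Step 3. No cell is created and no domain changes during a Step 3, and the domains of the cells of $v$ do not change after its Step 1. All choices other than the draws are made by a fixed rule.

\begin{lemma}\label{lem:valid}
The algorithm is well defined, terminates, and yields a schedule with switch times $S_v$.
\end{lemma}

\begin{proof}
The mass seen by $v$ does not change during its Step 1. So the cells created in this step keep a load at most $1$ and remain alive, even if they are split. Their own pieces are therefore not split, and the step terminates. By the stopping rule, final cells are alive.

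Between updates, every alive cell has total weight in $[1,3]$ and all its weights at most $\tau$. So the distribution of Step 3 is well defined and satisfies
\begin{equation}\label{eq:p}
p(c)\le w_z(c)\le\tau\le1/2.
\end{equation}

Every leaf of $v$ is a piece of a final cell. If two consecutive leaves are pieces of different cells, their common endpoint is an endpoint of a split cell, so it lies in $S_v$. Hence all the leaves between two consecutive points of $S_v$ are pieces of the same final cell. We let $f_v$ be the color of that cell between these two points. We set $f_v=\alpha(v)$ before $s_v$ and $f_v=\beta(v)$ after $e_v$. A weight equal to $0$ remains so, and thus $f_v$ has values in $L(v)$.

Let $u$ be a parent of $v$ and let $t\notin S_u\cup S_v$. If $t<s_v$ or $t>e_v$, then $f_u(t)\ne f_v(t)$ because $\alpha$ and $\beta$ are proper. Otherwise $f_v(t)$ is the color of a final cell $y$ whose domain has contained $t$ ever since its creation. It suffices to see that $f_u(t)$ has weight $0$ when $y$ is colored.

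If $t\notin[s_u,e_u]$, or if $u$ was already treated when $y$ was created, then $f_u(t)$ was blocked for $y$. In the remaining case, $y$ was created before Step 3 of $u$, and $f_u(t)$ is the color of a final cell $z$ whose domain contains $t$. So $y$ was updated when $z$ was colored, and (a) set the weight of $f_u(t)$ to $0$.
\end{proof}

The lists are finite, so the algorithm has finitely many possible runs. All the expectations below are thus finite sums.

\subsection{Counting cells}

For a vertex $v$, let $N_v$ be the number of its cells at the end of the algorithm, $U_v$ the number of its split cells other than the roots, and $F_v$ the number of its unlucky cells. Put
\[
N=\sum_v\omega(v)N_v,\qquad U=\sum_v\omega(v)U_v,\qquad F=\sum_v\omega(v)F_v.
\]
Since $|S_v|\le3+2U_v$, our goal is to make $U$ small.

\begin{lemma}\label{lem:count}
In every run of the algorithm,
\[
N\le\frac{224}\eps(n+U)\qquad\text{and}\qquad U\le\frac\eps6(n+U)+5KF.
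\]
\end{lemma}

\begin{proof}
Let $M_v$ and $A_v$ be the total heavy mass and the total light mass seen by $v$ at the end. Put $M=\sum_v\omega(v)M_v$ and $A=\sum_v\omega(v)A_v$. A vertex $u$ has at most $3+2U_u$ switch times and at most $2N_u$ marks. By Lemma~\ref{lem:importance},
\begin{align*}
M&\le\frac{4d}\lambda\sum_u\omega(u)(3+2U_u)\le\frac{48}\eps(n+U),\\
A&\le\frac\kappa d\sum_u2N_u\cdot5d\,\omega(u)=10\kappa N.
\end{align*}

For a cell $x$ of $v$, let $m(x)$ and $a(x)$ be the heavy and the light mass added to $I(x)$ after the creation of $x$ and while $x$ is a leaf. Mass seen by $v$ is never placed on a mark of $v$, so each addition concerns at most one leaf. Summing over the cells of $v$, we get $\sum_xm(x)\le M_v$ and $\sum_xa(x)\le A_v$.

When $x$ is split, its load is at most $1+m(x)+a(x)$. Remark~\ref{rem:split} gives
\[
N_v\le2+3(U_v+2)+2M_v+2A_v.
\]
Hence $N\le16n+3U+2M+2A\le\frac{112}\eps(n+U)+N/2$, which is the first inequality.

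Every split counted by $U_v$ is of one of the following three kinds.
\begin{itemize}
\item It occurs in a Step 2. The split cell $x$ then has $m(x)\ge K-1\ge K/2$. So there are at most $2M_v/K$ such splits.
\item It occurs in Step 1, on a piece of an overloaded cell $x$. Let $\ell>2K$ be the load of $x$ when it was split. Announcements are made one at a time, so the heavy load of a leaf never exceeds $K+1/2$. Thus $a(x)\ge\ell-K-3/2\ge\ell/4$, and $x$ has at most $2\ell+1\le12a(x)$ pieces. So there are at most $12A_v$ such splits.
\item It occurs in Step 1, on a piece of an unlucky cell that is not overloaded. By Remark~\ref{rem:pieces}, there are at most $5KF_v$ such splits.
\end{itemize}
Therefore
\[
U\le\frac{2M}K+12A+5KF\le\Big(\frac{96}{\eps K}+\frac{120\cdot224\,\kappa}\eps\Big)(n+U)+5KF.
\]
By the choice of $K$ and $\kappa$, each of the two fractions in the parentheses is at most $\eps/12$.
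\end{proof}

\subsection{Unlucky cells}

When a cell $z$ is about to be colored, define its \emph{impact} by
\[
h(z)=\sum_y\omega(y)\ip zy,
\]
where $y$ ranges over the cells that are about to be updated. Let $Z$ be the sum of the impacts over the whole run. We bound $\E F$ in terms of $\E Z$, and then $\E Z$ in terms of $\E N$.

\begin{lemma}\label{lem:entropy}
We have $\E F\le\dfrac5R\,\E Z$.
\end{lemma}

\begin{proof}
For a cell $y$, let $X_y$ be the sum of the changes of $W_y$ caused so far by operation (a), and let $D_y$ be the total weight removed so far by operation (b). While $y$ is alive, $W_y=2+X_y-D_y$. Put
\[
B_y=\sum_{c:\,w_y(c)>0}w_y(c)\ln\frac{w_y(c)}{r_y},\qquad\Phi_y=4X_y^2+2D_y+\frac2RB_y.
\]
Positive weights of $y$ are at least $r_y$, so $B_y\ge0$. We have $\Phi_y=0$ when $y$ is created. If $y$ is unlucky, then $|X_y-D_y|>1$, so $|X_y|>1/2$ or $D_y>1/2$. In that case $\Phi_y\ge1$ at the end of the run.

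Killing $y$ does not increase $\Phi_y$. Neither does (b): removing a weight $w>\tau\ge e^Rr_y$ raises $D_y$ by $w$ and lowers $B_y$ by at least $Rw$.

Now consider operation (a) when a cell $z$ is colored, and condition on the past. Each weight $w_y(c)$ keeps its expectation, so the change of $X_y$ has mean $0$. This change equals a constant minus $w_y(c^*)/(1-p(c^*))$. By~\eqref{eq:p}, the expected increase of $X_y^2$ is therefore at most
\[
\sum_cp(c)\frac{w_y(c)^2}{(1-p(c))^2}\le4\tau\ip zy.
\]
The expected increase of $B_y$ is
\[
\sum_cw_y(c)\ln\frac1{1-p(c)}\le2\sum_cw_y(c)p(c)\le2\ip zy.
\]
By~\eqref{eq:param}, the expected increase of $\Phi_y$ is at most $(16\tau+4/R)\ip zy\le\frac5R\ip zy$. Multiply by $\omega(y)$ and sum over all updates.
\end{proof}

The next lemma is where the small number of triangles is used.

\begin{lemma}\label{lem:pairs}
We have $\E Z\le\dfrac{49}{\eps\kappa}\,\E N$.
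\end{lemma}

\begin{proof}
At any moment, say that two alive cells form a \emph{conflict} $(x,y)$ if the owner of $x$ is a parent of the owner of $y$, the cell $x$ has not been colored, and their domains meet. Let
\[
Q=\sum_{\text{conflicts }(x,y)}\omega(y)\ip xy.
\]
We have $Q=0$ before the roots are created, and $Q\ge0$ at all times. Domains only shrink and dead cells stay dead, so a conflict can only appear when one of its two cells is created. Thus $Q$ can only increase when a cell is created or colored.

\begin{claim}\label{cl:create}
Creating a cell of $v$ increases $Q$ by at most $48\,\omega(v)/(\eps\kappa)$.
\end{claim}

\begin{proof}
Let $x$ be the new cell. For a neighbor $u$ of $v$, let $\mu_u$ be the number of marks of $u$ in $I(x)$. Since $x$ has load at most $1$, we have $\sum_u\omega(uv)\mu_u\le d\,\omega(v)/\kappa$.

At most $1+\mu_u$ leaves of $u$ meet $I(x)$. A cell of $u$ whose domain meets $I(x)$ is one of these leaves or has one of them as a piece. So there are at most $2(1+\mu_u)$ such cells $y$. Each satisfies $\ip xy\le r_xW_y\le6/\lambda$. By Lemma~\ref{lem:importance}(ii), the increase of $Q$ is at most
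\[
\frac{12}\lambda\sum_u\omega(uv)(1+\mu_u)\le\frac{12}\lambda\Big(5d+\frac d\kappa\Big)\omega(v)\le\frac{48}{\eps\kappa}\,\omega(v).\qedhere
\]
\end{proof}

Consider now the coloring of a cell $z$, and condition on the past. The conflicts $(z,y)$ disappear, which lowers $Q$ by exactly $h(z)$. Operations (b) and (c) can only lower $Q$. Let $(x,y)$ be any other conflict. If at most one of $x,y$ is updated, then (a) preserves the expectation of $\ip xy$. If both are updated, this expectation becomes
\[
\sum_c\frac{w_x(c)w_y(c)}{1-p(c)}\le\ip xy+2\sum_cw_x(c)w_y(c)p(c)\le\ip xy+2\tau^2.
\]
In this last case, call $(z,x,y)$ a \emph{bad triple}. Let $T$ be the sum of $\omega(y)$ over all the bad triples of the run. Summing the expected changes of $Q$ and using Claim~\ref{cl:create}, we obtain
\begin{equation}\label{eq:Z}
\E Z\le\frac{48}{\eps\kappa}\,\E N+2\tau^2\,\E T.
\end{equation}
The owners of a bad triple form a triangle, so $T=0$ if $G$ is triangle-free. In general we have the following bound.

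\begin{claim}\label{cl:triples}
In every run, $T\le64800\,K^2\delta d^2N$.
\end{claim}

\begin{proof}
Fix a triangle $\Delta$ of $G$. All the bad triples owned by the vertices of $\Delta$ arise during Step 3 of its first vertex, and each contributes $\omega(\Delta)$ to $T$. Let $\Gamma$ be the graph on the cells of the three vertices that are alive at the start of this step, two cells being adjacent if their domains meet. Each of these bad triples is a triangle of $\Gamma$.

A point lies in at most four domains of each vertex, namely those of at most two leaves and of the cells of which they are pieces. So it lies in at most $12$ domains of cells of $\Gamma$. By Remark~\ref{rem:pieces}, each domain is a union of at most $5K$ closed intervals. If two domains meet, one of them contains the left endpoint of one of the intervals of the other. Hence any $s$ cells span at most $60Ks$ edges of $\Gamma$.

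It follows that $\Gamma$ is $120K$-degenerate. So it has at most $\binom{120K}2|V(\Gamma)|\le7200K^2\sum_{u\in\Delta}N_u$ triangles. By Lemma~\ref{lem:importance}(iii),
\[
T\le7200K^2\sum_uN_u\sum_{\Delta\ni u}\omega(\Delta)\le7200K^2\cdot9\delta d^2N.\qedhere
\]
\end{proof}

Claim~\ref{cl:triples} and~\eqref{eq:param} give $2\tau^2T\le N$. The lemma now follows from~\eqref{eq:Z}.
\end{proof}

\subsection{Obtaining a short schedule}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:entropy} and~\ref{lem:pairs}, the first inequality of Lemma~\ref{lem:count}, and the choice of $R$,
\[
5K\,\E F\le5K\cdot\frac5R\cdot\frac{49}{\eps\kappa}\cdot\frac{224}\eps\,(n+\E U)=\frac{274400\,K}{\eps^2\kappa R}\,(n+\E U)\le\frac\eps{12}(n+\E U).
\]
The second inequality of Lemma~\ref{lem:count} then gives $\E U\le\frac\eps4(n+\E U)$. Since $\E U$ is finite and $\eps\le1$, we get $\E U\le\eps n/3$.

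Take a run with $U\le\eps n/3$. By Lemma~\ref{lem:valid}, it yields a schedule. As $\omega\ge1$, this schedule satisfies
\[
\sum_v|S_v|\le\sum_v(3+2U_v)\le3n+2U\le(3+\eps)n.
\]
By Remark~\ref{rem:schedule}, the distance between $\alpha$ and $\beta$ is at most $(3+\eps)n$.
\end{proof}

\section{Further work}

The first question is whether the sparsity hypothesis can be dropped. This is the asymptotic form of Conjecture~\ref{conj:linear} for all graphs, and we state it for lists.

\begin{conjecture}
For every $\eps>0$ and every large enough $d$, if $G$ is $d$-degenerate and all lists have size at least $(1+\eps)d$, then $R_L(G)$ has diameter $O_{d}(n)$.
\end{conjecture}

Our algorithm cannot prove this as it stands. It gives most vertices a single color for half of the time, and this color may have to be chosen among only $\eps d$ colors. Inside a clique of size $d$, vertices would instead have to reuse the colors that their parents have just left. Graphs with no $K_4$ are a natural intermediate case.

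For triangle-free graphs, we use $O(d/(\ln d)^{1/7})$ spare colors where Conjecture~\ref{conj:linear} predicts three. The exponent $1/7$ can probably be improved. However, our argument needs $e^R$ to be smaller than $d$, so a different idea seems necessary to reach $d^{1-c}$ spare colors.

Finally, we do not know the best constant in Theorem~\ref{thm:main}. Are there triangle-free $d$-degenerate graphs whose recoloring diameter with $(1+\eps)d$ colors is close to $3n$?

\end{document}
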